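\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\mathbf O}
\newcommand{\bU}{\mathbf U}
\newcommand{\tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{Regular systems of bounded order in finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular system of order $m$ of a polar space is a set of generators covering every point exactly $m$ times. We prove that every finite classical polar space has one whose order is bounded in terms of the field alone. In large rank, order $q^4$ occurs for all quadrics over $\F_q$ and order $q^5$ for all Hermitian varieties over $\F_{q^2}$. Order $q$ occurs for $Q^+(4n-1,q)$, $Q(4n-2,q)$ and $Q^-(4n-3,q)$ when $n\ge3$. Moreover, every multiple of $q$ between a fixed power of $q$ and half the largest order occurs. We also determine all parameters of tight sets in three infinite families of quadrics.
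\end{abstract}

\section{Introduction}

Two dual existence problems run through the theory of finite polar spaces. The first asks for $m$-ovoids, the point sets that meet every generator in $m$ points. The second asks for \emph{regular systems of order $m$}, the sets of generators that cover every point $m$ times. Regular systems go back to Segre \cite{Segre}, and in rank two they are the $m$-ovoids of the dual quadrangle. For $m=1$ one obtains ovoids and spreads.

Spreads exist in all symplectic spaces and, for even $q$, in $Q(2r,q)$, $Q^-(2r+1,q)$ and $Q^+(4n-1,q)$ \cite{Dye,Thas}. The last case is that of Kerdock sets \cite{Kantor}. For the other spaces of large rank, which include all quadrics in odd characteristic and all Hermitian varieties, either no spread exists or the question is a long-standing open problem, cf.\ \cite[Chapter 7]{HT}. It is therefore natural to ask how small the order of a regular system can be.

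For $m$-ovoids the least parameter can be very large: in $W(2r-1,q)$, $Q^-(2r+1,q)$ and $H(2r,q^2)$ it grows exponentially with $r$ \cite[Theorem 13]{BKLP}. This bound is one of the tools in the classification of transitive $m$-ovoids with an irreducible group by Feng, Li and Tao \cite{FLT}. In this paper we show that the dual problem behaves in the opposite way. In every finite classical polar space, the least order of a regular system is at most a fixed power of $q$, whatever the rank. We do not settle the existence of spreads, since the bounded orders that we obtain are all divisible by $q$.

The closest earlier work is by Cossidente, Marino, Pavese and Smaldore \cite{CMPS}, who construct regular systems from hyperbolic sections, $k$-systems and field reduction. Regular systems are also the $1$-designs of generators in the sense of \cite{KSW}. The existence theorem of Wei\ss\ \cite{Weiss} for designs in polar spaces concerns blocks of dimension much smaller than the rank, while \cite{SW,XFY} exclude most Steiner systems of generators of strength at least two. To our knowledge, no bound on the least order that is independent of the rank was known for quadrics in odd characteristic or for Hermitian varieties.

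Our starting point is the spaces of alternating and Hermitian forms of Delsarte and Goethals \cite{DG} and Schmidt \cite{Schmidt}. They give $q$-fold covers in which one generator is repeated $q$ times. We remove the repetition by exchanging sets of generators for other sets that cover the same points, as is done with trades in design theory. In one case the exchange is the classical reversal of a regulus.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} states the results. Section \ref{sec:affine} constructs the covers and the exchanges. The theorems are proved in Sections \ref{sec:proofI} and \ref{sec:proofII}, and Section \ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite classical polar spaces}

Since symplectic spaces have spreads, $\cP$ will always be a quadric (case $\bO$) or a Hermitian variety (case $\bU$) of rank $r\ge2$, defined over $\F_s$ as in Table \ref{tab:spaces}. Dimensions are vector space dimensions, and we say singular for both singular and isotropic. Put $[j]=(s^j-1)/(s-1)$.

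\begin{table}[h]
\centering
\caption{The parameters $s$, $e$ and $d$}\label{tab:spaces}
\begin{tabular}{cccccc}
\toprule
$\cP$ & $Q^+(2r-1,q)$ & $Q(2r,q)$ & $Q^-(2r+1,q)$ & $H(2r-1,q^2)$ & $H(2r,q^2)$\\
\midrule
$s$ & $q$ & $q$ & $q$ & $q^2$ & $q^2$\\
$e$ & $0$ & $1$ & $2$ & $1$ & $3$\\
$d$ & $0$ & $1$ & $2$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

We use the following standard facts, cf.\ \cite[Section 9.4]{BCN}. Set
\[
\theta=s^{r-1}q^e+1,\qquad M=\prod_{i=0}^{r-2}(s^iq^e+1),\qquad D=\prod_{i=0}^{r-1}s^iq^e .
\]
Then $\cP$ has $[r]\theta$ points and $M\theta$ generators. Each point lies on $M$ generators, each totally singular $(r-1)$-space lies on $q^e+1$ generators, and each generator is disjoint from $D$ others. The isometry group is transitive on generators. The stabilizer of a generator $Y$ is transitive on the points of $Y$, on the points of $\cP$ off $Y$, and on the generators disjoint from $Y$. We note that
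\begin{equation}\label{eq:sizes}
\theta\le s^{r+2},\qquad s^{\binom{r-1}2}\le M\le s^{\binom{r-1}2+3r},\qquad D\ge s^{\binom r2}.
\end{equation}

\subsection{Regular systems and tight sets}

For a point set or a totally singular subspace $U$, let $\chi_U$ be its characteristic function on the points of $\cP$. For a set $\cS$ of generators, put $\chi_\cS=\sum_{G\in\cS}\chi_G$. Thus $\cS$ is a regular system of order $m$ if and only if $\chi_\cS=m$, and then $|\cS|=m\theta$. Repeated generators are not allowed. The complement of $\cS$ is a regular system of order $M-m$, so it suffices to consider $m\le M/2$. We call two sets $\cA,\cB$ of generators \emph{equivalent} if $\chi_\cA=\chi_\cB$.

A point set $\cT$ is \emph{$i$-tight} if $|P^\perp\cap\cT|=i[r-1]+s^{r-1}\chi_\cT(P)$ for all points $P$ of $\cP$, cf.\ \cite{BKLP}. Here $0\le i\le\theta$. A generator is $1$-tight, and the condition is linear. Hence $\cT$ is $i$-tight whenever
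\begin{equation}\label{eq:tight}
\chi_\cT=\sum_G c_G\chi_G\quad\text{with } c_G\in\mathbb R \text{ and }\sum_Gc_G=i,
\end{equation}
where $G$ runs over the generators.

We shall make sets disjoint by a standard averaging argument.

\begin{lemma}\label{lem:place}
Let a finite group act transitively on a set $\Omega$, and let $\cA,\cB\subseteq\Omega$ satisfy $|\cA||\cB|<|\Omega|$. Then some image of $\cA$ is disjoint from $\cB$.
\end{lemma}
\begin{proof}
The average of $|\cA^g\cap\cB|$ over the group is $|\cA||\cB|/|\Omega|<1$.
\end{proof}

\subsection{The split model and its sections}\label{sec:model}

Let $X$ be an $N$-dimensional space over $\F_s$. In case $\bO$, let $Y$ be its dual, and give $V=X\oplus Y$ the quadratic form $(x,f)\mapsto f(x)$. In case $\bU$, write $\bar\alpha=\alpha^q$, let $Y$ be the space of conjugate-linear functionals on $X$, and give $V=X\oplus Y$ the form
\[
\big((x,f),(x',f')\big)\mapsto f(x')-\overline{f'(x)},
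\]
which is a scalar multiple of a Hermitian form. The associated polar space is $Q^+(2N-1,q)$ or $H(2N-1,q^2)$, and $X$, $Y$ are disjoint generators. For $E\le X$, let $E^0\le Y$ be its annihilator.

For $0\ne x\in X$, the set $Y_x=\{f\in Y:\ (x,f)\text{ is singular}\}$ is defined by $f(x)=0$ in case $\bO$ and by $f(x)\in\F_q$ in case $\bU$. In both cases it is an $\F_q$-subspace of size $|X|/q$.

Let $\cF$ be the $\F_q$-space of alternating forms (case $\bO$) or Hermitian forms (case $\bU$) on $X$, taken linear in the first argument. Each $A\in\cF$ gives a generator
\[
G_A=\{(x,A(x,\cdot)):\ x\in X\}
\]
disjoint from $Y$, and $G_A\cap G_{A'}$ is isomorphic to the radical of $A-A'$.

Every space in Table \ref{tab:spaces} is the polar space of $L^\perp$, where $N=r+d$ and $L\le V$ is anisotropic of dimension $d$. If $G$ is a generator of $V$, then $G\cap L^\perp=(G+L)^\perp$ has dimension $r$ and so is a generator of $L^\perp$. We call it the \emph{section} of $G$. This is the familiar way of passing between spreads of different quadrics \cite{Dye,Kantor}.

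\section{The main results}\label{sec:main}

Our first theorem bounds the least order in all ranks.

\begin{thm}\label{thm:bounded}
Every quadric of rank $r\ge7$ over $\F_q$ has a regular system of order $q^4$. Every Hermitian variety of rank $r\ge 7$ over $\F_{q^2}$ has a regular system of order $q^5$.
\end{thm}

For $r\le6$ the set of all generators has order $M\le q^{40}$. Hence every finite classical polar space has a nonempty regular system of order at most a fixed power of $q$. The next theorem shows that many other orders occur.

\begin{thm}\label{thm:spectrum}
There is an absolute constant $c$ with the following property. Let $\cP$ be any space in Table \ref{tab:spaces}, and let $m\le M/2$ be an integer. Then $\cP$ has a regular system of order $m$ in each of the following cases:
\begin{enumerate}
\item[(a)] $q$ divides $m$ and $m\ge q^c$;
\item[(b)] $m\ge q^c\theta$.
\end{enumerate}
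\end{thm}

In the spaces whose spreads would come from Kerdock sets, we obtain a smaller order.

\begin{thm}\label{thm:orderq}
For every prime power $q$ and every $n\ge3$, each of $Q^+(4n-1,q)$, $Q(4n-2,q)$ and $Q^-(4n-3,q)$ has a regular system of order $q$.
\end{thm}

A spread yields $i$-tight sets for all $i$. In the following spaces this consequence holds for every $q$, although no spread is known when $q$ is odd and $N\ge8$.

\begin{thm}\label{thm:tight}
Let $N\ge4$ be a power of $2$. For every prime power $q$, each of $Q^+(2N-1,q)$, $Q(2N-2,q)$ and $Q^-(2N-3,q)$ has an $i$-tight set for every integer $i$ with $0\le i\le q^{N-1}+1$.
\end{thm}

\section{Affine systems and equivalent sets}\label{sec:affine}

The forms in the next lemma are those of \cite{DG} and \cite{Schmidt}. We include the short proof of the property that we need.

\begin{lemma}\label{lem:code}
Suppose that $N\ge3$. There is an $\F_q$-subspace $C\le\cF$ with $|C|=|X|$ such that
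\begin{enumerate}
\item[(1)] for each $x\ne0$, the map $A\mapsto A(x,\cdot)$ from $C$ to $Y_x$ is onto and $q$-to-one;
\item[(2)] the radical of each nonzero $A\in C$ has at most $q^2$ vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $X$ with $\F_{s^N}$, and let $\tr$ be the trace to $\F_s$. Put $\varepsilon=-1$ in case $\bO$ and $\varepsilon=1$ in case $\bU$. For $a\in X$ define
\begin{equation}\label{eq:Aa}
A_a(x,y)=\tr\big((ax+\varepsilon a^qx^{q^2})y^q\big).
\end{equation}
In case $\bO$ we have $A_a(x,y)=\tr(a(xy^q-x^qy))$, which is alternating. In case $\bU$ we have $A_a(x,y)=\tr(axy^q)+\overline{\tr(ayx^q)}$, which is Hermitian.

The functional $A_a(x,\cdot)$ is zero if and only if $ax+\varepsilon a^qx^{q^2}=0$. For $a\ne0$ this equation has at most $q^2<|X|$ solutions $x$. So $C=\{A_a:\ a\in X\}$ has size $|X|$ and satisfies (2). For fixed $x\ne0$, the equation is equivalent to $w+\varepsilon w^q=0$ with $w=ax^{q+1}$, and so it has exactly $q$ solutions $a$. The linear map in (1) therefore has a kernel of size $q$ and an image of size $|X|/q=|Y_x|$.
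\end{proof}

Let $Y$ be a generator of $\cP$. An \emph{affine system at $Y$} is a set $\cS$ of generators with
\[
\chi_\cS=q-q\chi_Y .
\]
It has $q(\theta-1)$ members, all disjoint from $Y$.

\begin{lemma}\label{lem:affine}
If $r\ge3$, then there is an affine system at every generator of $\cP$.
\end{lemma}
\begin{proof}
Realize $\cP$ in $L^\perp$ as in Section \ref{sec:model}. By Lemma \ref{lem:code}(1), the generators $G_A$ with $A\in C$ cover each singular point of $V$ off $Y$ exactly $q$ times, and they miss $Y$. Two of them share at most $q^2<s^r$ vectors, so their sections are distinct. These sections form an affine system at $Y\cap L^\perp$. The claim follows by transitivity on generators.
\end{proof}

An affine system needs $q$ copies of $Y$ to become regular. We shall take several affine systems and replace all the missing copies at once by a set of distinct generators.

\begin{proposition}\label{prop:transfer}
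Suppose that $r\ge3$ and that $\cP$ has $q$ pairwise disjoint, equivalent sets $\cA_1,\dots,\cA_q$ of generators, each of size $b$. If $q^2b\,\theta^2\le D$, then $\cP$ has a regular system of order $qb$.
\end{proposition}
\begin{proof}
Put $\cB=\cA_1\cup\dots\cup\cA_q$. For each $Y\in\cA_1$ in turn, we choose an affine system $\cS_Y$ at $Y$ that is disjoint from $\cB$ and from the systems chosen earlier. There are at most $qb+bq(\theta-1)=qb\theta$ generators to avoid, and $q(\theta-1)\cdot qb\theta<D$. So the choice is possible by Lemma \ref{lem:affine} and Lemma \ref{lem:place}, applied to the stabilizer of $Y$ acting on the $D$ generators disjoint from $Y$. The union $\cS$ of $\cB$ and all the $\cS_Y$ satisfies
\[
\chi_\cS=q\chi_{\cA_1}+\sum_{Y\in\cA_1}(q-q\chi_Y)=qb. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trade}
Suppose that $r\ge4$. Put $z=4$ in case $\bO$ and $z=5$ in case $\bU$. Then $\cP$ has $q$ pairwise disjoint, equivalent sets of generators, each of size $q^{z-1}$.
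\end{lemma}
\begin{proof}
Two disjoint generators of $\cP$ span a copy of the split model with $N=r$, and its generators are generators of $\cP$. So we may work in that model. We claim that there are an $\F_q$-subspace $Z\le\cF$ of dimension $z$ and a linear map $\varphi:Z\to\F_q$ such that
\begin{equation}\label{eq:rad}
\text{every } u\in X \text{ lies in the radical of some } R_u\in Z \text{ with }\varphi(R_u)=1.
\end{equation}
Let $\xi_1,\dots,\xi_r$ be coordinate functions on $X$, and write $u_i=\xi_i(u)$.

In case $\bO$, let $Z$ consist of the forms
\[
a_{12}\,\xi_1\wedge\xi_2+a_{13}\,\xi_1\wedge\xi_3+a_{14}\,\xi_1\wedge\xi_4+a_{23}\,\xi_2\wedge\xi_3,
\]
and let $\varphi=a_{14}+a_{23}$. If $u_1\ne0$ or $u_2=u_3=0$, take $R_u=(\xi_2+\alpha\xi_1)\wedge(\xi_3+\beta\xi_1)$. Otherwise take $R_u=\xi_1\wedge(\xi_4+\alpha\xi_2+\beta\xi_3)$. In each case $\alpha,\beta$ can be chosen so that both factors vanish at $u$.

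In case $\bU$, let $Z$ consist of the Hermitian forms $\sum_{i,j\le3}h_{ij}x_i\bar y_j$ with $h_{23}=h_{33}=0$ and $h_{13}\in\F_q$, and let $\varphi=h_{13}+h_{22}$. The free parameters are $h_{11},h_{13},h_{22}\in\F_q$ and $h_{12}\in\F_{q^2}$, so $Z$ has dimension $5$. If $u_1\ne0$ or $u_2=0$, choose $\ell=\xi_2+\alpha\xi_1$ vanishing at $u$, and take $R_u(x,y)=\ell(x)\overline{\ell(y)}$. Otherwise choose $\ell=\xi_3+\alpha\xi_2$ vanishing at $u$, and take $R_u(x,y)=x_1\overline{\ell(y)}+\ell(x)\bar y_1$. This proves \eqref{eq:rad}.

For $\gamma\in\F_q$, put $\cA_\gamma=\{G_A:\ A\in Z,\ \varphi(A)=\gamma\}$. These sets are pairwise disjoint and have size $q^{z-1}$. Take a vector $(u,f)$. The map $A\mapsto A+\gamma R_u$ is a bijection from $\varphi^{-1}(0)$ to $\varphi^{-1}(\gamma)$ that preserves $A(u,\cdot)$. Hence $(u,f)$ lies on equally many members of $\cA_0$ and $\cA_\gamma$.
\end{proof}

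\section{Proof of the main results, I}\label{sec:proofI}

In this section we prove Theorems \ref{thm:bounded} and \ref{thm:spectrum}. The phrase ``for large $r$'' means that $r$ exceeds an absolute constant. By \eqref{eq:sizes}, for each fixed $k$ we have $s^{kr}<\min\{M,D\}$ for large $r$.

\subsection{Proof of Theorem \ref{thm:bounded}}

By Lemma \ref{lem:trade} and Proposition \ref{prop:transfer}, it suffices to check that $q^{z+1}\theta^2\le D$. In case $\bO$ we have $\theta\le q^{r+e}$, so it is enough that
\[
5+2r+2e\le \tbinom r2+er.
\]
In case $\bU$ we have $\theta\le q^{2r-1+e}$, so it is enough that
\[
4+4r+2e\le r(r-1)+er.
\]
Both inequalities hold for $r\ge7$. \qed

\subsection{Two further orders}

\begin{lemma}\label{lem:cone}
If $r\ge13$, then $\cP$ has $q$ pairwise disjoint regular systems of a common order $m_1$ with $m_1\equiv1\pmod q$ and $m_1\le\theta$.
\end{lemma}
\begin{proof}
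Fix a generator $Y$, and let $\cB$ be the set of generators meeting $Y$ in dimension $r-1$. A point $P$ off $Y$ lies on exactly one of them, namely $\langle P,P^\perp\cap Y\rangle$. A point of $Y$ lies on $q^e[r-1]$ of them. If $e>0$, add $Y$ to $\cB$. In all cases $\chi_\cB$ now equals $1$ off $Y$ and $m_1$ on $Y$, where $m_1\equiv1\pmod q$ and $m_1\le\theta$.

Since $q\theta^3\le s^{3r+7}<D$, Lemmas \ref{lem:place} and \ref{lem:affine} give $(m_1-1)/q$ pairwise disjoint affine systems at $Y$. They are disjoint from $\cB$, and together with $\cB$ they form a regular system of order $m_1$. It has at most $\theta^2$ members, and $q\theta^4\le s^{4r+9}<M$. By Lemma \ref{lem:place} it has $q$ pairwise disjoint images under the isometry group.
\end{proof}

\begin{lemma}\label{lem:second}
For large $r$, the space $\cP$ has a regular system of order $qb$ for some $b\equiv1\pmod q$ with $b\le q^{60}$.
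\end{lemma}
\begin{proof}
Let $U$ be totally singular of dimension $r-13$. Lemma \ref{lem:cone}, applied to the rank $13$ space $U^\perp/U$, gives $q$ disjoint regular systems of a common order $m_1'$ and a common size $b$. Here $b\equiv1\pmod q$ and $b\le s^{30}\le q^{60}$. Regard them as sets of generators of $\cP$ through $U$. Each covers the points of $U$ exactly $b$ times, the other singular points of $U^\perp$ exactly $m_1'$ times, and no further point. So they are equivalent, and Proposition \ref{prop:transfer} applies for large $r$.
\end{proof}

\subsection{Many disjoint regular systems}

Lemma \ref{lem:place} is of no use for orders comparable to $M$. For these we use the following decomposition.

\begin{lemma}\label{lem:dense}
For large $r$, there are a multiple $m_2\le s^{17r}$ of $q$ and $t$ pairwise disjoint regular systems of order $m_2$, where $tm_2\ge\frac45M-m_2$.
\end{lemma}
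\begin{proof}
Write the ambient space as $X\oplus W_0\oplus Y$, where $X\oplus Y$ is the split model with $N=r$ and $W_0$ is anisotropic and perpendicular to it. The additive group $\cF$ acts by the isometries
\[
(x,w,f)\mapsto(x,w,f+A(x,\cdot)).
\]
By Lemma \ref{lem:code}(1), its subgroup $C$ has the same orbits on vectors. So if $\cA$ is a $C$-orbit of generators, then $\chi_\cA$ is $\cF$-invariant. As $\cF$ is abelian, it permutes transitively the $C$-orbits inside any one $\cF$-orbit of generators. These $C$-orbits are therefore equivalent.

Let $\cG_j$ be the set of generators meeting $Y$ in dimension $j$. Take $G\in\cG_j$, and let $E$ be its projection to $X$. All singular vectors of $W_0\oplus Y$ lie in $Y$, so $\dim E=r-j$. We have $G\cap Y\le E^0$, and equality follows by comparing dimensions. Thus $A\in\cF$ fixes $G$ if and only if $A$ vanishes on $E\times E$. The $\cF$-orbit of $G$ therefore has size at least $s^{\binom{r-j}2}$. The number of $C$-orbits in it is a power of $q$, and for $j\le5$ this number is divisible by
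\[
T:=s^{\binom{r-5}2-r}.
\]
Distributing the $C$-orbits of each $\cF$-orbit evenly, we split each of $\cG_0$ and $\cG'=\cG_1\cup\dots\cup\cG_5$ into $T$ equivalent parts.

Both $\chi_{\cG_0}$ and $\chi_{\cG'}$ are constant on $Y$ and constant off $Y$. Say that a part of $\cG_0$ covers each point off $Y$ exactly $u$ times, and that a part of $\cG'$ covers each point of $Y$ exactly $a$ times and each point off $Y$ exactly $a'$ times. We claim that
\begin{equation}\label{eq:profile}
Ta\ge\tfrac45M\qquad\text{and}\qquad 0\le a-a'\le u.
\end{equation}

Fix a point $P$ of $Y$. The $M$ generators of $P^\perp/P$ meet $Y/P$ on average in $[r-1]/(s^{r-2}q^e+1)<2$ points. Those coming from $\cG_j$ with $j\ge6$ meet it in at least $[5]\ge31$ points, so there are at most $2M/31$ of them. Hence $Ta\ge\frac45M$. Next, double counting gives
\[
Tu=\frac{D}{\theta-1}\ge M\prod_{i\ge0}(1+2^{-i})^{-1}>\frac M5,
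\]
so $Ta'\le M-Tu<Ta$. Finally, let $R$ be the number of generators outside $\cG_0\cup\cG'$. Counting their points on and off $Y$ gives
\[
M-Ta\ge\frac{R\,[6]}{[r]}\ge\frac{R}{\theta-1}\ge M-T(a'+u).
\]
This proves \eqref{eq:profile}.

A union of $qu$ parts of $\cG'$ and $q(a-a')$ parts of $\cG_0$ is a regular system of order $m_2=qua$. By \eqref{eq:profile} we can form $t=\lfloor T/(qu)\rfloor$ disjoint unions of this kind, and $tm_2\ge Ta-m_2\ge\frac45M-m_2$. By \eqref{eq:sizes} we have $u,a\le M/T\le s^{8r}$, so $m_2\le s^{17r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}

For bounded $r$ the number $M$ is at most a fixed power of $q$, and the statement is vacuous once $c$ is large. So we may assume that $r$ is large. We have regular systems of orders $q^z$, $qb$ and $m_1$ from Theorem \ref{thm:bounded} and Lemmas \ref{lem:second} and \ref{lem:cone}.

The integers $q^{z-1}\le q^4$ and $b\le q^{60}$ are coprime. Hence every multiple of $q$ that is at least $q^{65}$ is a nonnegative integer combination of $q^z$ and $qb$. Any integer that is at least $q^{66}\theta$ becomes such a multiple after subtracting $jm_1$ for a suitable $j$ with $0\le j<q$.

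Put $m_0=q^{65}$ in case (a) and $m_0=q^{66}\theta$ in case (b), and suppose that $m_0\le m\le M/2$. Let $m'$ be the least integer with $m'\ge m_0$ and $m'\equiv m\pmod{m_2}$, where $m_2$ is as in Lemma \ref{lem:dense}. Then $m'\le m$ and $m'\theta\le s^{20r}$. In case (a), $q$ divides $m'$. In both cases, then, $m'$ is a sum of terms from $\{q^z,qb,m_1\}$. Since $s^{40r}<M$, Lemma \ref{lem:place} lets us choose regular systems of these orders one after another so that they are pairwise disjoint. Their union $\cS'$ has order $m'$.

At most $|\cS'|\le s^{20r}$ of the systems in Lemma \ref{lem:dense} meet $\cS'$. The orders of the others add up to at least
\[
\tfrac45M-s^{17r}-s^{37r}\ge\tfrac12M .
\]
Adding $(m-m')/m_2$ of them to $\cS'$ gives a regular system of order $m$. \qed

\section{Proof of the main results, II}\label{sec:proofII}

In this section we prove Theorems \ref{thm:orderq} and \ref{thm:tight}. We work in the split model of case $\bO$ with $N=2n$ and $X=K^2$, where $K=\F_{q^n}$. Let $\tr$ be the trace from $K$ to $\F_q$, and put $\Delta(x,y)=x_1y_2-x_2y_1$. By a \emph{$K$-line} we mean a subspace $Kx$ with $x\neq0$. We shall use two observations.
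\begin{enumerate}
\item[(K1)] The annihilators $E^0$ of the $q^n+1$ $K$-lines $E$ have dimension $n$ and meet pairwise trivially, so they partition the points of $Y$. In particular, every hyperplane of $X$ contains a $K$-line.
\item[(K2)] For $x\ne0$, the map $\lambda\mapsto\tr(\lambda\Delta(x,\cdot))$ is a bijection from $K$ to $(Kx)^0$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:orderq}}

We construct an affine system at $Y$ that is a union of reguli through $Y$, with $Y$ removed, and then reverse $q$ of these reguli.

The map $t\mapsto t^{q+1}+t$ on $K$ vanishes at both $0$ and $-1$, so it is not onto. Choose $\gamma\in K$ such that $t^{q+1}+t+\gamma$ has no root in $K$, and put
\[
B(x,y)=x_1^qy_1+x_2^qy_1+\gamma x_2^qy_2 .
\]
Then $B(x,x)\ne0$ for all $x\ne0$. For $\lambda,\mu\in K$, define the alternating form
\[
A_{\lambda,\mu}(x,y)=\tr\big(\lambda\Delta(x,y)+\mu(B(x,y)-B(y,x))\big),
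\]
and let $G(\lambda,\mu)$ be the corresponding generator. On a $K$-line $Kx$ we have
\[
A_{\lambda,\mu}(\alpha x,\beta x)=\tr\big(\mu B(x,x)(\alpha^q\beta-\alpha\beta^q)\big),
\]
which is a form of type \eqref{eq:Aa} on $K$. As $n\ge3$, the proof of Lemma \ref{lem:code} shows that
\begin{equation}\label{eq:nonzero}
\text{if }\mu\ne0,\text{ then }A_{\lambda,\mu}\text{ is nonzero on every $K$-line.}
\end{equation}

Fix $x\ne0$, and suppose that $A_{\lambda,\mu}(x,y)=0$ for all $\lambda,\mu$. Then $\Delta(x,y)=0$, so $y=\beta x$ with $\beta\in K$. Moreover $(\beta-\beta^q)B(x,x)=0$, so $\beta\in\F_q$. Hence the linear map $(\lambda,\mu)\mapsto A_{\lambda,\mu}(x,\cdot)$ from $K^2$ to $Y_x$ is onto, and therefore $q$-to-one. That is,
\begin{equation}\label{eq:cover}
\sum_{\lambda,\mu\in K}\chi_{G(\lambda,\mu)}=q-q\chi_Y .
\end{equation}

For a $K$-line $E$ and $\mu\in K$, consider the generator
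\[
G'(E,\mu)=\{(x,A_{0,\mu}(x,\cdot)+g):\ x\in E,\ g\in E^0\}.
\]
By (K1) and (K2), for each $\mu$ we have
\begin{equation}\label{eq:switch}
\chi_Y+\sum_{\lambda\in K}\chi_{G(\lambda,\mu)}=\sum_E\chi_{G'(E,\mu)} .
\end{equation}
Indeed, both sides equal $1$ on $Y$ and on the points $\langle(x,f)\rangle$ with $x\ne0$ and $f-A_{0,\mu}(x,\cdot)\in(Kx)^0$, and both vanish elsewhere. Choose $\Lambda\subseteq K$ with $|\Lambda|=q$, and consider the list
\begin{equation}\label{eq:list}
G(\lambda,\mu)\quad(\lambda\in K,\ \mu\notin\Lambda),\qquad G'(E,\mu)\quad(E\text{ a $K$-line},\ \mu\in\Lambda).
\end{equation}
By \eqref{eq:cover} and \eqref{eq:switch}, it covers every singular point exactly $q$ times.

Take $x,x'\in X$ independent over $K$. The values of $f,f'\in Y$ at $x$ and $x'$ can be prescribed freely, so we may choose them such that $L=\langle(x,f),(x',f')\rangle$ is anisotropic. We show that the entries of \eqref{eq:list} have distinct sections in $L^\perp$. Suppose that two entries have the same section, so that they meet in dimension at least $2n-2$. There are three cases.
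\begin{enumerate}
\item[(1)] The entries are $G(\lambda,\mu)$ and $G(\lambda',\mu')$. Then $A_{\lambda-\lambda',\mu-\mu'}$ has rank at most $2$, so it vanishes identically on a hyperplane, and hence on a $K$-line by (K1). By \eqref{eq:nonzero} we get $\mu=\mu'$. Then $\lambda\ne\lambda'$, and the form is nondegenerate by (K2), a contradiction.
\item[(2)] The entries are $G(\lambda,\mu)$ and $G'(E,\mu')$. Their intersection projects injectively into $E$, so it has dimension at most $n<2n-2$, a contradiction.
\item[(3)] The entries are $G'(E,\mu)$ and $G'(E',\mu')$. They are disjoint if $E\ne E'$, so $E=E'$ and $\mu\neq\mu'$. The codimension of their intersection in either one is the rank of $A_{0,\mu-\mu'}$ on $E$, which is at least $2$ by \eqref{eq:nonzero}. So the intersection is the common section. As it contains $E^0$, we get $E^0\le L^\perp$. This means that $x,x'\in E$, a contradiction.
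\end{enumerate}

The sections in $L^\perp$ thus form a regular system of order $q$ of $Q^-(4n-3,q)$. It follows as well that the entries of \eqref{eq:list} are distinct, and that so are their sections in $v^\perp$ for $0\ne v\in L$. This gives the result for $Q^+(4n-1,q)$ and $Q(4n-2,q)$. \qed

\subsection{Proof of Theorem \ref{thm:tight}}

We prove the following statement by induction for $N=2,4,8,\dots$:
\begin{quote}
for $0\le i<q^{N-1}$, the split model of rank $N$ contains a point set that is disjoint from $X$ and $Y$ and satisfies \eqref{eq:tight}.
\end{quote}
For $N=2$, the $q$ generators $G_A$ are pairwise disjoint and $G_0=X$. So we may take the union of $i$ of them with $A\ne0$.

Suppose that the statement holds in rank $n$, and let $N=2n$. Write $i=q^ni_0+j$ with $0\le i_0<q^{n-1}$ and $0\le j<q^n$. For each $K$-line $E$, let $\cT_E$ be a set with parameter $i_0$ in the split model $E\oplus E^*$, as given by the induction hypothesis. Put
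\[
\widetilde\cT_E=\{\langle(x,f)\rangle:\ 0\ne x\in E,\ \langle(x,f|_E)\rangle\in\cT_E\}.
\]
The map $(x,f)\mapsto(x,f|_E)$ from $E\oplus Y$ onto $E\oplus E^*$ has kernel $E^0$, and it pulls generators back to generators of $V$. Pulling back \eqref{eq:tight} shows that $\chi_{\widetilde\cT_E}+i_0\chi_{E^0}$ is a combination of generators with coefficient sum $i_0$. The sets $\widetilde\cT_E$ are pairwise disjoint, and $\sum_E\chi_{E^0}=\chi_Y$ by (K1). So their union $\widetilde\cT$ satisfies \eqref{eq:tight} with parameter $(q^n+1)i_0-i_0=q^ni_0$.

Every point $\langle(x,f)\rangle$ of $\widetilde\cT$ has $x\ne0$ and $f\notin(Kx)^0$. By (K2), the generators of the $q^n$ forms $\tr(\lambda\Delta)$ are pairwise disjoint and miss $\widetilde\cT$, and the one with $\lambda=0$ is $X$. Adding $j$ of them with $\lambda\ne0$ to $\widetilde\cT$ completes the induction.

Adding $X$, and then also $Y$, to the set with $i=q^{N-1}-1$ gives the two remaining parameters in $Q^+(2N-1,q)$. Finally, sections of generators are generators, so \eqref{eq:tight} is preserved on intersecting with $L^\perp$ for an anisotropic subspace $L$. This gives the result for $Q(2N-2,q)$ and $Q^-(2N-3,q)$. \qed

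\section{Concluding Remarks}\label{sec:end}

We have shown that every finite classical polar space can be covered uniformly by distinct generators, using at most a fixed power of $q$ times as many generators as a spread would need. The following questions remain open.
\begin{enumerate}
\item[(1)] Do quadrics in odd characteristic and Hermitian varieties have regular systems of bounded order prime to $q$? The order in Lemma \ref{lem:cone} is exponential in the rank. A positive answer, together with the proof of Theorem \ref{thm:spectrum}, would give all but boundedly many orders for each fixed $q$. A negative answer would exclude spreads in infinitely many ranks.
\item[(2)] Can the least order be bounded independently of $q$ as well as of the rank?
\item[(3)] For $t\ge2$, is there always a nonempty set of generators that covers each totally singular $t$-space exactly $\lambda$ times, with $\lambda$ bounded in terms of $q$ and $t$? In most cases $\lambda=1$ is impossible by \cite{SW,XFY}.
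\item[(4)] Does Theorem \ref{thm:tight} hold for all even $N$?
\end{enumerate}

\end{document}
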